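\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem*{MTH}{Main Theorem}
\newtheorem*{Kor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathscr O}
\renewcommand{\L}{\mathscr L}
\newcommand{\A}{\mathscr A}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathscr I}
\newcommand{\J}{\mathscr J}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
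\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title[Transcendental walls]{Transcendental walls for Gieseker
semistability and the failure of the Mumford-Thaddeus principle
over K\"ahler bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a projective manifold, the moduli spaces of Gieseker semistable
sheaves for two polarizations are quotients of one master space, and so
they are related by GIT flips. We show that this principle is false over
compact K\"ahler manifolds, in every dimension $n\ge3$ and every rank
$r\ge2$. In our examples, a smooth compact component of the moduli space
undergoes $r-1$ flops along a segment of K\"ahler classes. None of the
flops is projective, and no two of the resulting spaces have a common
master space, whether polarized or K\"ahler. The same geometry gives a
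counterexample to the relative Moishezon criterion for morphisms of
compact K\"ahler manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$ and $\omega$ a
K\"ahler class. The \emph{Hilbert polynomial} of a coherent sheaf $\E$ is
\[
P_\omega(\E)(m):=\int_X\ch(\E)\,e^{m\omega}\td(X).
\]
A torsion free sheaf $\E$ is \emph{$\omega$-(semi)stable}, in the sense of
Gieseker, if all subsheaves $\E'$ with $0<\rk\E'<\rk\E$ satisfy
$P_\omega(\E')/\rk\E'\ (\le)\ P_\omega(\E)/\rk\E$ for $m\gg0$. Here
$(\le)$ means $<$ for stability and $\le$ for semistability. Stable sheaves
are simple. Simple sheaves have a coarse moduli space $\Spl(X)$, a possibly
non-Hausdorff complex space whose Zariski tangent space at $\E$ is
$\Ext^1(\E,\E)$ \cite{KO}.

For projective $X$, the dependence of the moduli spaces on the polarization
is governed by the \emph{Mumford-Thaddeus principle}: they are quotients of
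a single master space for different linearizations. For surfaces, this is
due to Matsuki and Wentworth \cite{MW}. In higher dimensions, Schmitt
\cite{S} obtained $\C^*$-flips at rational walls. He also found irrational
walls, where he did not expect such a result, and pointed to Tyurin's
problem of treating arbitrary K\"ahler classes. Greb, Ross, and Toma then
proved the principle for any two ample line bundles, first on threefolds
\cite{GRT1} and later in general \cite{GRT2}. So irrational walls are no
obstacle. For the existence of moduli spaces for K\"ahler classes, see
\cite{GT} and the survey \cite{PT}.

We ask whether the principle holds in the setting of Tyurin's problem. The
answer is negative, and it does not depend on a general construction of the
moduli spaces. Call $M\subset\Spl(X)$ a \emph{complete component for
$\omega$} if it is open, compact, and connected, consists of $\omega$-stable
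sheaves, and has the following property: if one member of a flat family of
$\omega$-semistable sheaves over a connected base lies in $M$, then all
members do. Such an $M$ is a connected component of the moduli space of
$\omega$-semistable sheaves, however that space is constructed.

\begin{MTH}
For every $n\ge3$, there are a compact K\"ahler manifold $X$ of dimension
$n$ and a line segment $\omega_\la$, $0<\la<1$, of K\"ahler classes on $X$
with the following property. For every $r\ge2$, there are subsets
$M_1,\dots,M_r\subset\Spl(X)$, consisting of torsion free sheaves of rank
$r$ with one and the same Chern character, such that:
\begin{enumerate}
\item[i)] $M_a$ is a smooth K\"ahler threefold, and it is a complete
component for $\omega_\la$ whenever $(a-1)/r<\la<a/r$. At a wall $\la=a/r$,
$0<a<r$, the sheaves in $M_a$ and $M_{a+1}$ are semistable. Their
S-equivalence classes are the points of a K\"ahler threefold $N_a$ with
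$24$ ordinary double points, and
\[
M_a\lra N_a\longleftarrow M_{a+1}
\]
is the flop of the $24$ exceptional curves.
\item[ii)] Every holomorphic line bundle on $M_a$ has degree zero on every
curve. In particular, neither morphism in this diagram is projective.
\item[iii)] For $a\ne a'$, the manifolds $M_a$ and $M_{a'}$ are not
isomorphic. There is no complex space over which they are both projective
and bimeromorphic to each other. Nor do they have a common K\"ahler master
space.
\end{enumerate}
The manifold $X$ can be chosen as an arbitrarily small deformation of a
projective manifold.
\end{MTH}

In a flip which comes from a change of linearization, the morphisms to the
quotient on the wall are projective \cite{Th}. By ii), our flops are
therefore not $\C^*$-flips, nor GIT flips for any other group. The second
assertion of iii) rules out a polarized master space with any number of
intermediate walls and any singularities. The last assertion rules out the
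natural analytic substitute, in which the linearization is replaced by the
level of a moment map on a K\"ahler manifold. The definition is given in
Section~\ref{master}. Each flop does, of course, factor into a blow-up and
a blow-down, but by iii) these steps do not take place in one master space.

The walls in the theorem are hyperplanes with rational equations. They are
\emph{transcendental} in a different sense: the two Jordan-H\"older factors
on the wall have different reduced Chern characters, but no vector bundle
on $X$ detects the difference. This cannot happen on a surface
(Remark~\ref{surf}).

The construction has a consequence outside moduli theory.

\begin{Kor}
There is a surjective morphism with connected fibres from a smooth compact
K\"ahler threefold to a K3 surface which has a relatively big line bundle
and is not projective.
\end{Kor}

This contradicts the second criterion in \cite[Thm.~1.1]{CH}. Likewise,
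$M_a\to N_a$ contradicts the statement on bimeromorphic morphisms in
\cite[Cor.~4.2]{CH}. We explain the discrepancy in Section~\ref{Moi}.

The ingredients are classical. Small resolutions of fibre products of
elliptic surfaces were studied by Schoen \cite{Sc}, and the flops of such
fibre products by Namikawa \cite{Na}. We reglue them as in Kodaira's theory
of elliptic surfaces \cite[Ch.~V]{BHPV}. For moduli of sheaves on the
fibres of an elliptic threefold, see \cite{BM} and \cite{Ca}. We pass from
these to torsion free sheaves by taking kernels of evaluation maps, as in
\cite{La}. The main point is that the regluing keeps the K\"ahler classes
which see the walls and destroys the line bundles which see them.

\section{Preparations}

\subsection{Collinear triples on an elliptic K3 surface}

Let $\pi\colon J\to\P_1$ be the elliptic K3 surface given by general
Weierstrass coefficients $g_2$ and $g_3$ of degrees $8$ and $12$. It has a
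zero section $o$ and $24$ singular fibres, each irreducible with one node.
Let $B\subset\P_1$ be the set of regular values. For all but countably many
$c\in B$, the fibre $J_c$ has endomorphism ring $\Z$. The identity is the
only automorphism of $\P_1$ which preserves the $j$-invariant of $\pi$,
because such an automorphism permutes the eight zeros of $g_2$.

The complement $\J\subset J$ of the nodes is a family of groups over
$\P_1$ which acts on $J$, and inversion is an automorphism of $J$. Near a
singular fibre, $J$ is the Tate curve \cite[V.9, V.10]{BHPV}. That is,
there are a coordinate $q$ on the base and coordinates $(u,v)$ at the node
such that $\pi$ is given by $q=uv$, the smooth fibres are the groups
$\C^*/q^{\Z}$, and $(u,v)$ represents the class of $u$.

Define $X_0$ as the normalization of the closure in $J\times J\times J$ of
\[
\bigl\{\,(x_1,x_2,x_3)\in J_c^3\ \big|\ c\in B,\ x_1+x_2+x_3=0\,\bigr\}.
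\]
It comes with projections $p_i\colon X_0\to J$ and with
$h:=\pi\circ p_i\colon X_0\to\P_1$. We always let $\{i,j,k\}=\{1,2,3\}$.

\begin{Lem}\label{geom}
{\rm i)} $X_0$ is a smooth projective threefold, and $(p_1,p_2,p_3)$ is an
immersion.

{\rm ii)} In a singular fibre of $h$, the locus where $x_j$ and $x_k$ are
both the node is a smooth rational curve $C_i$. It is mapped birationally
onto the fibre of $\pi$ by $p_i$. The complement of $C_1\cup C_2\cup C_3$
in the fibre of $h$ is a free orbit of the translation group
$\C^*\times\C^*$.

{\rm iii)} The map $(p_j,p_k)\colon X_0\to J\times_{\P_1}J$ is a small
resolution of $24$ ordinary double points. Its exceptional curves are the
$24$ curves $C_i$.

{\rm iv)} The map $p_i$ is flat. Its fibre over $x\in\J$ is isomorphic to
$J_{\pi(x)}$. Its fibre over a node is the reduced curve $C_j\cup C_k$,
whose components meet transversally in two points.
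\end{Lem}

\begin{proof}
Where $x_3\in\J$, the closure is the graph of the morphism
$x_2=-(x_1+x_3)$ on the smooth threefold $J\times_{\P_1}\J$. The same holds
with the indices permuted. It remains to look at the points where all three
$x_i$ are the node.

Use coordinates $(u_i,v_i)$ with $u_iv_i=q$. For $q\ne0$, we have
$|q|<|u_i|<1$, so the condition $u_1u_2u_3\in q^\Z$ means that
$u_1u_2u_3=q$ or $u_1u_2u_3=q^2$. The closure therefore has two smooth
branches,
\[
v_i=u_ju_k\quad(i=1,2,3)\qquad\text{and}\qquad u_i=v_jv_k\quad(i=1,2,3),
\]
and they are separated in $X_0$. On the first one, $(u_1,u_2,u_3)$ are
coordinates, $C_i$ is the $u_i$-axis, and $p_i=(u_i,u_ju_k)$. The second
one is described in the same way. All assertions can be read off from these
charts.
\end{proof}

In particular, every fibre $f$ of $p_i$ is a reduced connected curve with
trivial dualizing sheaf. The divisors $O_i:=p_i^{-1}(o)$ satisfy
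\[
O_i.C_i=1,\qquad O_i.C_j=0,
\]
and $p_j$ maps $O_i$ isomorphically onto $J$.

\subsection{Regluing}

Cover $\P_1$ by two discs $U$ and $V$ with $V\subset B$. The sheaf of Lie
algebras of $\J$ is $\O_{\P_1}(-2)$. Choose a section $\xi$ of it over the
annulus $U\cap V$ which generates $H^1(\O_{\P_1}(-2))\cong\C$. For
$s\in\C$, let $\tau_s:=\exp(s\xi)$, a section of $\J$ over $U\cap V$. Set
\[
\Gamma:=\bigl\{\,s\in\C\ \big|\ [\tau_s]=0\text{ in }H^1(\P_1,\J)\,\bigr\}.
\]
The exponential sequence $0\to R^1\pi_*\Z\to\O_{\P_1}(-2)\to\J\to0$ shows
that $\Gamma$ is the image of $H^1(\P_1,R^1\pi_*\Z)$. So it is a countable
subgroup of $\C$.

Let $S_s$ be the surface obtained by gluing $J_{|U}$ to $J_{|V}$ by the
translation $x\mapsto x+\tau_s$. It is a deformation of $J$. Hence it is a
K3 surface, and it is K\"ahler \cite{Siu}.

For $t=(t_1,t_2,t_3)\in\C^3$ with $t_1+t_2+t_3=0$, let $X_t$ be obtained by
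gluing $X_{0|U}$ to $X_{0|V}$ by the translation $x_i\mapsto
x_i+\tau_{t_i}$, $i=1,2,3$. The $X_t$ form a smooth family of compact
manifolds. They carry maps $p_i\colon X_t\to S_{t_i}$ and
$h\colon X_t\to\P_1$, and the assertions of Lemma~\ref{geom} other than
projectivity carry over.

We call $t$ \emph{general} if $t_1$ and $t_2$ are linearly independent over
$\Z$ in $\C/\Gamma$. As $\Gamma$ is countable, there are general $t$
arbitrarily close to $0$.

Choose K\"ahler classes $\kappa_i$ on $S_{t_i}$ of degree one on the
fibres, and set
\[
\omega_\la:=p_1^*\kappa_1+\la\,p_2^*\kappa_2+(1-\la)\,p_3^*\kappa_3,
\qquad0<\la<1.
\]

\begin{Prop}\label{kaehler}
The $\omega_\la$ are K\"ahler classes with $\omega_\la.C_2=\la$ and
$\omega_\la.C_3=1-\la$. Moreover, $K_{X_t}=h^*\O_{\P_1}(2)$ and
$H^1(\O_{X_t})=0$.
\end{Prop}

\begin{proof}
The first assertion follows from Lemma~\ref{geom}, i) and ii). By iii),
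$X_t$ is a small resolution of the nodal divisor
$Y:=S_{t_1}\times_{\P_1}S_{t_2}$ in $S_{t_1}\times S_{t_2}$. The ideal sheaf
of $Y$ is $\O(-F_1)\boxtimes\O(-F_2)$, where $F_i$ is a fibre of
$S_{t_i}$. Adjunction gives the canonical bundle. The sheaves $\O(-F_i)$
have neither $H^0$ nor $H^1$, so the ideal sheaf has no $H^2$. Thus
$H^1(\O_Y)=0$. Since nodes are rational singularities, $H^1(\O_{X_t})=0$.
\end{proof}

\subsection{The crucial lemma}

For $\alpha\in H^2(X_t,\R)$, write $\alpha_i:=\alpha.C_i$. These numbers do
not depend on the singular fibre, because $\alpha_j+\alpha_k$ is the degree
of $\alpha$ on the fibres of $p_i$.

The \emph{sum} of a line bundle $\O(\sum n_\nu x_\nu)$ on an elliptic curve
is the point $\sum n_\nu x_\nu$ of that curve. For a bundle of degree zero,
it is unchanged by translations.

\begin{Lem}\label{central}
Let $\L$ be a holomorphic line bundle on $X_t$ and $\alpha:=c_1(\L)$. Then
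\[
\alpha_1t_1\ \equiv\ \alpha_2t_2\ \equiv\ \alpha_3t_3\pmod\Gamma .
\]
If all $\alpha_i$ vanish, then $\L$ lies in $\Pic^0$ of every smooth fibre
of $h$.
\end{Lem}

\begin{proof}
Over $U$ and over $V$, we have identifications of $X_t$ with $X_0$. They
give divisors $O_i^U$ and $O_i^V$. Define
\[
\L_U:=\L\bigl(-\textstyle\sum\alpha_iO_i^U\bigr)\ \text{ over }U,\qquad
\L_V:=\L\bigl(-\textstyle\sum\alpha_iO_i^V\bigr)\ \text{ over }V.
\]
Both bundles have degree zero on the fibres of $p_1$, $p_2$, and $p_3$. If
$\End(J_c)=\Z$, these three curves span the N\'eron-Severi group of
$h^{-1}(c)\cong J_c\times J_c$. So $\L_U$ and $\L_V$ lie in $\Pic^0$ of
such a fibre, and by continuity in $\Pic^0$ of every smooth fibre. This
proves the last assertion.

Let $c\in U\cap B$. Restrict $\L_U$ to a fibre of $p_1$ in $h^{-1}(c)$, use
$x_2$ as the coordinate on it, and let $\beta_U(c)\in J_c$ be the sum of
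the restriction. It does not depend on the chosen fibre of $p_1$, as
bundles in $\Pic^0$ are invariant under translations. In particular, it can
be computed on $O_1^U\cong J_{|U}$. A line bundle of fibre degree zero on
$J_{|U}$ defines a holomorphic section of $\Pic^0(J/\P_1)=\J$ over all of
$U$. Hence $\beta_U$ is a section of $\J$ over $U$. In the same way, $\L_V$
defines a section $\beta_V$ over $V$.

Over $U\cap V$, we work in the coordinates coming from $U$. Then
$O_i^U=\{x_i=0\}$ and $O_i^V=\{x_i=-\tau_{t_i}\}$. Consider a fibre of
$p_1$. The bundles $\O(O_1^U)$ and $\O(O_1^V)$ are trivial on it. The
divisors $O_2^U$ and $O_2^V$ cut out the points $x_2=0$ and
$x_2=-\tau_{t_2}$. The divisors $O_3^U$ and $O_3^V$ cut out $x_2=-x_1$ and
$x_2=-x_1+\tau_{t_3}$. Therefore
\[
\beta_U-\beta_V\ =\ -\alpha_2\tau_{t_2}+\alpha_3\tau_{t_3}\ =\
\tau_{\alpha_3t_3-\alpha_2t_2},
\]
so that $\alpha_3t_3-\alpha_2t_2\in\Gamma$. The other congruence follows by
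symmetry.
\end{proof}

\begin{Prop}\label{nobundles}
Let $t$ be general. Then every line bundle on $X_t$ has degree zero on
every curve, and every meromorphic function on $X_t$ comes from $\P_1$.
\end{Prop}

\begin{proof}
Let $\L$ be a line bundle. The congruence $\alpha_1t_1\equiv\alpha_2t_2$
forces $\alpha_1=\alpha_2=0$. Then $\alpha_3(t_1+t_2)\equiv0$ forces
$\alpha_3=0$. By Lemma~\ref{central}, $\L$ lies in $\Pic^0$ of the smooth
fibres of $h$, so it has degree zero on the curves in them.

A curve in a singular fibre can be degenerated, by the action of
$\C^*\times\C^*$, to an invariant cycle. Such a cycle is supported on
$C_1\cup C_2\cup C_3$, so the degree is again zero. There are no other
curves: if a curve $D$ dominated $\P_1$, the bundle $p_1^*\O(p_1(D))$ would
have $\alpha_1>0$.

Finally, the polar divisor of a meromorphic function cuts out an effective,
numerically trivial divisor on a general fibre of $h$. So it misses that
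fibre, and the function is constant there.
\end{proof}

\section{Passing through a transcendental wall}

In this section, we fix a general $t$ and write $X:=X_t$. We also fix
$r\ge2$ and $1\le a\le r$, and put $b:=r+1-a$.

\subsection{The sheaves}

Let $L:=\O_{X_0}(aO_2+bO_3)$. It has degree $a$ on $C_2$ and degree $b$ on
$C_3$. For $y\in X_0$, let $f$ be the fibre of $p_1$ through $y$, let
$\I_y\subset\O_f$ be the ideal sheaf of $y$, and set
\[
\F_y:=\I_y\otimes L,\qquad\text{so that}\quad\chi(\F_y)=r.
\]
The $\F_y$ form a flat family over $X_0$. Indeed, the $\I_y$ are the
members of the ideal sheaf of the diagonal in $X_0\times_JX_0$, and $p_1$
is flat. Since $H^0(\I_y)=0$ and $\chi(\I_y)=-1$, duality on $f$ gives
\begin{equation}\label{hom}
\Hom(\I_y,\O_f)=H^1(\I_y)^\vee=\C.
\end{equation}
Hence $\F_y$ is simple, and its isomorphism class determines $y$.

\begin{Lem}\label{gg}
The sheaf $\F_y$ is globally generated, and $H^1(\F_y)=0$.
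\end{Lem}

\begin{proof}
It suffices to show that $H^1(\G)=0$ if $\G$ is $\F_y$ or a subsheaf of
colength one. Suppose not. Then there is a non-zero map
$\psi\colon\G\to\O_f$. It is not injective, because
$\chi(\G)\ge r-1>\chi(\O_f)$. So $f=C_2\cup C_3$, and the image of $\psi$
is the torsion free quotient of $\G$ on one component $C$.

As a subsheaf of $\O_f$ supported on $C$, this image lies in $\O_C(-2)$, so
it has $\chi\le-1$. But it is also the image of $\G$ in $L_{|C}$. That
image has colength at most two, and $\deg L_{|C}\ge1$, so it has
$\chi\ge0$. This is a contradiction.
\end{proof}

\begin{Lem}\label{extF}
We have $\dim\Ext^1_{X_0}(\F_y,\F_y)\le3$.
\end{Lem}

\begin{proof}
We show that every first order deformation of $\I_y$ comes from a tangent
vector of $X_0$ at $y$. Let $T:=\Spec\C[\eps]$, let $\I$ be a $T$-flat
deformation of $\I_y$ on $X_0\times T$, and write
$p:=p_1\times\mathrm{id}_T$.

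The complex $Rp_{1*}\I_y$ is the skyscraper sheaf $\C$ at $p_1(y)$, placed
in degree one. The sequence $0\to\I_y\to\I\to\I_y\to0$ therefore gives
$Rp_*\I=\O_{x_T}[-1]$ for a $T$-valued point $x_T$ of $J$. Let $f_T$ be the
fibre of $p$ over $x_T$. It is flat over $T$. The relative dualizing sheaf
of $p$ is trivial near $f$ by Proposition~\ref{kaehler}, so Grothendieck
duality yields
\[
\Hom(\I,\O_{f_T})\cong\End(\O_{x_T})=\C[\eps].
\]
Now consider the exact sequence
\[
0\lra\Hom(\I_y,\O_f)\lra\Hom(\I,\O_{f_T})\lra\Hom(\I_y,\O_f).
\]
By \eqref{hom} and a count of dimensions, the last map is onto. So the
inclusion $\I_y\subset\O_f$ lifts to a map $\I\to\O_{f_T}$. By flatness,
the lift is injective with $T$-flat cokernel. Thus $\I$ is the ideal sheaf
of a $T$-valued point $y_T$ of $f_T$, and $x_T=p_1(y_T)$.
\end{proof}

If $y$ lies over $U$, we may regard $\F_y$ as a sheaf on $X$, by means of
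$X_{|U}=X_{0|U}$. The same holds over $V$. Set $H:=H^0(\F_y)\cong\C^r$, and
define $\E_y$ by
\begin{equation}\label{E}
0\lra\E_y\lra H\otimes\O_X\lra\F_y\lra0.
\end{equation}
This is a torsion free sheaf of rank $r$. It determines
$\F_y=\E_y^{\vee\vee}/\E_y$. By Lemma~\ref{gg} and base change, the $\E_y$
form flat families over $X_{0|U}$ and over $X_{0|V}$.

\subsection{Riemann-Roch and the walls}

If $f=C_2\cup C_3$, let $\F_y^i\subset\F_y$ be the largest subsheaf
supported on $C_i$, and let $e_i:=h^0(\F^i_y)$, $i=2,3$. Since $C_2$ and
$C_3$ meet in two points,
\begin{equation}\label{sub}
\F^2_y=\begin{cases}\O_{C_2}(a-2),&y\in C_3,\\
\O_{C_2}(a-3),&y\notin C_3,\end{cases}\qquad
\F^3_y=\begin{cases}\O_{C_3}(b-2),&y\in C_2,\\
\O_{C_3}(b-3),&y\notin C_2.\end{cases}
\end{equation}
In particular, $e_2\le a-1$ and $e_3\le r-a$.

\begin{Prop}\label{stab}
If $f$ is irreducible, then $\E_y$ is $\omega_\la$-stable for all $\la$. If
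$f=C_2\cup C_3$, then $\E_y$ is $\omega_\la$-(semi)stable if and only if
\[
e_2\ (\le)\ r\la\qquad\text{and}\qquad e_3\ (\le)\ r(1-\la).
\]
In particular, all $\E_y$ are $\omega_\la$-stable for $(a-1)/r<\la<a/r$.
\end{Prop}

\begin{proof}
Write $P:=P_{\omega_\la}$. It is enough to test saturated subsheaves
$\E'\subset\E_y$ of rank $d$ with $0<d<r$. Let $\G$ be the saturation of
$\E'$ in $H\otimes\O_X$. Then $\E'=\G\cap\E_y$ and $c_1(\E')=c_1(\G)$.

Consider the Pl\"ucker coordinates $\det\G\to\O_X$. If a non-zero one has
zeros, then $\E'$ has negative slope, and it satisfies the strict
inequality because $c_1(\E_y)=0$. Otherwise, the Pl\"ucker coordinates are
constant multiples of each other, and $\G=H'\otimes\O_X$ for a subspace
$H'\subset H$ of dimension $d$.

Let $\F'\subset\F_y$ be the non-zero subsheaf generated by $H'$. Then
$\E'=\ker(H'\otimes\O_X\to\F')$. By Riemann-Roch, and since
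$\omega_\la.f=1$,
\[
\frac{P(\E_y)}r-\frac{P(\E')}d\ =\ \frac{P(\F')}d-\frac{P(\F_y)}r\ =\
\Bigl(\frac{\omega_\la.\mathrm{supp}\,\F'}d-\frac1r\Bigr)m
+\frac{\chi(\F')}d-1.
\]
If $\F'$ is supported on all of $f$, the coefficient of $m$ is $1/d-1/r>0$.

The support is $C_2$ if and only if $H'\subset H^0(\F_y^2)$. Then the
coefficient is $\la/d-1/r$, and $d$ can be any number from $1$ to $e_2$.
For $d=e_2$, we have $\F'=\F^2_y=\O_{C_2}(e_2-1)$, and the constant term
vanishes. So these subsheaves impose exactly the condition
$e_2\ (\le)\ r\la$. The case of $C_3$ is the same.
\end{proof}

\begin{Lem}\label{extE}
We have $\dim\Ext^1(\E_y,\E_y)\le3$.
\end{Lem}

\begin{proof}
We drop the index $y$. As $K_X$ is trivial near $f$, Serre duality and
Lemma~\ref{gg} give $\Ext^l(\F,\O_X)=0$ for $l\le2$. Together with
$H^1(\O_X)=0$, this shows that $\Hom(\E,\O_X)=H^\vee$ and
$\Ext^1(\E,\O_X)=0$. Applying $\Hom(\E,-)$ and $\Hom(-,\F)$ to \eqref{E},
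we get exact sequences
\begin{gather*}
0\lra\End(\E)\lra\End(H)\lra\Hom(\E,\F)\lra\Ext^1(\E,\E)\lra0,\\
0\lra\End(\F)\lra\End(H)\lra\Hom(\E,\F)\lra\Ext^1(\F,\F)\lra0.
\end{gather*}
Both $\E$ and $\F$ are simple, so the two $\Ext$ groups have the same
dimension. The group $\Ext^1(\F,\F)$ depends only on a neighbourhood of
$f$, so Lemma~\ref{extF} applies.
\end{proof}

\subsection{Flops between the moduli spaces}

We next compare the two families over $U\cap V$. Let $y=(y_1,y_2,y_3)$ lie
over $c\in B$, and use $x_2$ as the coordinate on $f$. Then $\F_y$ is the
line bundle of degree $r$ on the curve $\{x_1=y_1\}$ whose sum is
\[
z:=-by_1-y_2.
\]
The pair $(y_1,z)\in J_c\times J_c$ describes the sheaf without reference
to $a$. Conversely,
\begin{equation}\label{coord}
y_2=-z-by_1,\qquad y_3=z+(b-1)y_1.
\end{equation}
The gluing of $X$ carries the sheaf with coordinates $(y_1,z)$ to the one
with coordinates
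\begin{equation}\label{glue}
(y_1+\tau_{t_1},\ z+r\tau_{t_2}).
\end{equation}
So the parameter spaces $X_{0|U}$ and $X_{0|V}$ are glued to
\[
M_a:=X_{t(a)},\qquad t(a):=\bigl(t_1,\ -bt_1-rt_2,\ (b-1)t_1+rt_2\bigr).
\]
This is a compact K\"ahler threefold, and $t(a)$ is again general. We have
obtained an injective holomorphic map $M_a\to\Spl(X)$, $y\mapsto\E_y$. The
sheaves over $B$ are the same for all $a$, so the Chern character does not
depend on $a$.

\begin{Prop}\label{comp}
The map $M_a\to\Spl(X)$ is an open embedding. Its image is a complete
component for $\omega_\la$ whenever $(a-1)/r<\la<a/r$.
\end{Prop}

\begin{proof}
By Lemma~\ref{extE}, a neighbourhood of $\E_y$ in $\Spl(X)$ is a closed
subspace of a domain in $\C^3$. An injective holomorphic map from a smooth
threefold to $\C^3$ is an open embedding. So the subspace is the whole
domain near $\E_y$, and the first assertion follows.

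Let $(\G_s)$ be a flat family of $\omega_\la$-semistable sheaves. The set
of $s$ with $\G_s\in M_a$ is open, by the first assertion. We show that it
is closed. Let $s_\nu\to s$ with $\G_{s_\nu}\cong\E_{y_\nu}$. As $M_a$ is
compact, we may assume that $y_\nu\to y$. By semicontinuity \cite{BPS},
there is a non-zero map $\E_y\to\G_s$. Its source is stable, its target is
semistable, and their Hilbert polynomials agree. So it is an isomorphism.
\end{proof}

Now let $a<r$. Set $w:=(b-1)t_1+rt_2$ and
\[
N_a:=S_{t_1}\times_{\P_1}S_w\ \subset\ S_{t_1}\times S_w.
\]
The third entry of $t(a)$ is $w$, and the second entry of $t(a+1)$ is $-w$.
By Lemma~\ref{geom}, we thus have small resolutions
\begin{equation}\label{flop}
M_a\ \xrightarrow{\ (p_1,\,p_3)\ }\ N_a\
\xleftarrow{\ (p_1,\,-p_2)\ }\ M_{a+1}.
\end{equation}
They contract the curves $C_2\subset M_a$ and the curves
$C_3\subset M_{a+1}$, respectively.

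\begin{Prop}\label{wall}
For $\la=a/r$, the sheaves in $M_a$ and $M_{a+1}$ are
$\omega_\la$-semistable. Two of them are S-equivalent if and only if they
have the same image in $N_a$.
\end{Prop}

\begin{proof}
By Proposition~\ref{stab} and \eqref{sub}, these sheaves are semistable,
and they are stable precisely off the contracted curves. By \eqref{coord},
both maps in \eqref{flop} are given over $B$ by
$(y_1,z)\mapsto(y_1,z+(b-1)y_1)$. So we have two families of stable sheaves
over the smooth locus of $N_a$ which agree on a dense subset. By the
semicontinuity argument above, they agree everywhere.

For a smooth rational curve $C\subset X$ and $d\ge1$, put
\[
\A_d(C):=\ker\bigl(H^0(\O_C(d-1))\otimes\O_X\lra\O_C(d-1)\bigr).
\]
This sheaf has rank $d$, and it is stable by the computation in
Proposition~\ref{stab}. For $y\in C_2\subset M_a$, the subsheaf $\F_y^3$
gives an exact sequence
\[
0\lra\A_{r-a}(C_3)\lra\E_y\lra\A_a(C_2)\lra0.
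\]
For $y\in C_3\subset M_{a+1}$, the subsheaf $\F^2_y$ gives the same
sequence with the outer terms exchanged. Hence all sheaves over a node of
$N_a$ are S-equivalent to $\A_a(C_2)\oplus\A_{r-a}(C_3)$. Different nodes
give different singular loci $C_2\cup C_3$, and so different classes.
\end{proof}

\begin{Rem}\label{surf}
By Proposition~\ref{nobundles}, every vector bundle $G$ on $X$ satisfies
\[
\frac{\chi(\A_a(C_2)\otimes G)}a\ =\ \chi(G)-\rk G\ =\
\frac{\chi(\A_{r-a}(C_3)\otimes G)}{r-a}.
\]
So the wall cannot be crossed by twisting with a line bundle, as is done in
\cite{MW} and \cite{S}.

On a K\"ahler surface, there are no such walls. Suppose that two torsion
free sheaves have the same $P_\omega/\rk$ but different $\ch/\rk$. Then the
difference $\delta$ of their classes $c_1/\rk$ is non-zero and orthogonal
to $\omega$. By the Hodge index theorem, $\delta^2<0$. So a line bundle $G$
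whose class is a non-zero multiple of $\delta$ distinguishes the two
sheaves.
\end{Rem}

\subsection{Master spaces}\label{master}

We first determine all bimeromorphic maps between the $M_a$.

\begin{Lem}\label{bim}
A bimeromorphic map $\varphi\colon M_a\dashrightarrow M_{a'}$ commutes with
the projections to $\P_1$. Over $B$, it is an isomorphism, and in the
coordinates $(y_1,z)$ it is a translation on each fibre.
\end{Lem}

\begin{proof}
By Proposition~\ref{nobundles}, $\varphi$ covers an automorphism $\gamma$
of $\P_1$. For general $c$, the abelian surfaces $J_c^2$ and
$J_{\gamma(c)}^2$ are bimeromorphic, hence isomorphic. If $\End(J_c)=\Z$,
every elliptic curve in $J_c^2$ is isomorphic to $J_c$. So $\gamma$
preserves the $j$-invariant, and $\gamma=\mathrm{id}$.

The fibres over $B$ contain no rational curves. Hence $\varphi$ and
$\varphi^{-1}$ are holomorphic over $B$, and $\varphi$ is affine on these
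fibres. Its linear part is a matrix $A\in\GL_2(\Z)$ which does not depend
on $c$.

Over $U$, the translation part is the image of the zero section. It extends
across the singular fibres, because a meromorphic map on a curve is
holomorphic, and every section of $\pi$ lies in $\J$. So the translation
parts are sections of $\J\times_{\P_1}\J$ over $U$ and over $V$.
Compatibility with the gluing \eqref{glue} now says that
\[
(A-1)\binom{t_1}{rt_2}\ \in\ \Gamma\times\Gamma.
\]
As $t$ is general, $A=1$.
\end{proof}

Fix $c\in B$. For $\alpha\in H^2(M_a,\R)$ and $(l,m)\in\Z^2$, let
$Q_\alpha(l,m)$ be the degree of the pull-back of $\alpha$ under the map
\[
J_c\lra M_a,\qquad x\longmapsto(y_1,z)=(lx,mx).
\]
This is a quadratic form in $(l,m)$. By Lemma~\ref{bim}, every
bimeromorphic map $\varphi\colon M_a\dashrightarrow M_{a'}$ satisfies
\begin{equation}\label{inv}
Q_{\varphi^*\alpha'}=Q_{\alpha'}\qquad\text{for all }
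\alpha'\in H^2(M_{a'},\R).
\end{equation}
Here $\varphi^*$ is defined by means of a resolution of the graph. By
Proposition~\ref{nobundles}, $Q_\alpha=0$ if $\alpha$ is a real combination
of classes of line bundles.

\begin{Lem}\label{cones}
Suppose that $\alpha\in H^2(M_a,\R)$ and $\alpha'\in H^2(M_{a'},\R)$ have
positive degree on all curves. If $a\ne a'$, then
$Q_\alpha\ne Q_{\alpha'}$.
\end{Lem}

\begin{proof}
We claim that
\[
Q_\alpha(l,m)=\alpha_1l^2+\alpha_2(m+bl)^2+\alpha_3\bigl(m+(b-1)l\bigr)^2.
\]
By \eqref{coord}, the vectors $(0,1)$, $(1,-b)$, and $(1,1-b)$ give fibres
of $p_1$, $p_2$, and $p_3$. On them, both sides take the values
$\alpha_2+\alpha_3$, $\alpha_1+\alpha_3$, and $\alpha_1+\alpha_2$. A binary
quadratic form is determined by its values on three pairwise independent
vectors, so the claim holds.

Divide the coefficient of $2lm$ by the coefficient of $m^2$. Since
$\alpha_2,\alpha_3>0$, the result lies strictly between $b-1$ and $b$.
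Hence $Q_\alpha$ determines $b=r+1-a$.
\end{proof}

Let $K$ be a compact connected Lie group whose complexification $G$ acts
holomorphically on a K\"ahler manifold $(Z,\Omega)$. Assume that $K$
preserves $\Omega$ and has a moment map $\mu$. Let $\sigma$ be a central
value such that $\mu^{-1}(\sigma)$ is compact and $K$ acts on it with
finite stabilizers. Then $Z_\sigma:=G\cdot\mu^{-1}(\sigma)$ is open, and
$Z_\sigma/G=\mu^{-1}(\sigma)/K$ is a K\"ahler orbifold \cite[\S7]{Ki}.

We call $Z$ a \emph{K\"ahler master space} for two compact manifolds $M$
and $M'$ if there are two such values with
\[
M\cong Z_\sigma/G,\qquad M'\cong Z_{\sigma'}/G,
\]
and a bimeromorphic map $\varphi\colon M\dashrightarrow M'$ which is
induced by the identity of $Z$ on a dense Zariski open subset
$M^\circ\subset M$ contained in $(Z_\sigma\cap Z_{\sigma'})/G$.

\begin{Prop}\label{nomaster}
For $a\ne a'$, there is no K\"ahler master space for $M_a$ and $M_{a'}$.
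\end{Prop}

\begin{proof}
Suppose that there is one. Let $\alpha$ and $\alpha'$ be the classes of the
reduced K\"ahler forms on $M:=M_a$ and $M':=M_{a'}$. They are positive on
all curves. We compare them by the argument of Duistermaat and Heckman
\cite{DH}, in its equivariant form.

The equivariant form $\Omega-\mu$ defines a class $\eta\in H^2_K(Z,\R)$.
Its image in $H^2_K(Z_\sigma,\R)=H^2(M,\R)$ differs from $\alpha$ by the
image of the constant $\sigma\in H^2_K(\mathrm{pt},\R)$. The same holds for
$M'$, $\alpha'$, and $\sigma'$. Hence, on $M^\circ$, the class
$\varphi^*\alpha'-\alpha$ is the image of $\pm(\sigma'-\sigma)$.

Now $H^2_K(\mathrm{pt},\R)$ is spanned by the characters of $G$, and a
suitable power of each character defines a holomorphic line bundle on $M$.
Moreover, the kernel of $H^2(M,\R)\to H^2(M^\circ,\R)$ is spanned by the
classes of the divisors in $M\setminus M^\circ$. So
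$\varphi^*\alpha'-\alpha$ is a real combination of classes of line bundles
on $M$. By \eqref{inv}, we get
$Q_{\alpha'}=Q_{\varphi^*\alpha'}=Q_\alpha$. This contradicts
Lemma~\ref{cones}.
\end{proof}

\subsection{The proof of the Main Theorem}

First let $n=3$, and take $X=X_t$ with $t$ general and as small as we like.
Assertion ii) is Proposition~\ref{nobundles}, applied to $M_a=X_{t(a)}$.

We turn to iii). An isomorphism $M_a\to M_{a'}$ would pull back a K\"ahler
class to a K\"ahler class. This is impossible by \eqref{inv} and
Lemma~\ref{cones}.

Suppose that $M_a$ and $M_{a'}$ are projective and bimeromorphic over a
complex space $W$. By ii), both are finite over $W$. Then the graph of the
bimeromorphic map, which lies in $M_a\times_WM_{a'}$, is finite and
bimeromorphic over each factor. As the factors are smooth, the graph is
isomorphic to both, which we have just excluded. The last assertion of iii)
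is Proposition~\ref{nomaster}.

For i), we have Propositions~\ref{comp} and~\ref{wall}. It remains to see
that the two small resolutions in \eqref{flop} differ at every node. The
diagram is the same near all $24$ singular fibres, since it is built from
the Tate curve. So if the resolutions agreed at one node, they would agree
at all of them, and $M_a$ would be isomorphic to $M_{a+1}$.

For $n>3$, take $X_t\times\P_{n-3}$, add the hyperplane class to
$\omega_\la$, and pull back the sheaves $\E_y$. Pulling back multiplies all
Hilbert polynomials by that of $\O_{\P_{n-3}}$. So the proof of
Proposition~\ref{stab} applies without change. By the K\"unneth formula,
the groups $\Hom$ and $\Ext^1$ between our sheaves are unchanged. Thus
Propositions~\ref{comp} and~\ref{wall} hold with the same $M_a$ and $N_a$.
\qed

\section{A Moishezon morphism which is not projective}\label{Moi}

We prove the Corollary. Choose $s\in\C$ of infinite order in $\C/\Gamma$,
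and let $t:=(0,s,-s)$. By Lemma~\ref{geom} and Proposition~\ref{kaehler},
\[
p_2\colon X_t\lra S_s
\]
is a flat morphism of compact K\"ahler manifolds whose fibres are connected
curves. Since $t_1=0$, the divisor $O_1=p_1^{-1}(o)$ is defined on all of
$X_t$. It has degree one on the fibres of $p_2$, so $\O(O_1)$ is relatively
big.

On the other hand, Lemma~\ref{central} gives $\alpha_3s\in\Gamma$ for every
line bundle on $X_t$, and hence $\alpha_3=0$. The curves $C_3$ lie in
fibres of $p_2$. So no line bundle is relatively ample. \qed

\medskip
The proof of \cite[Thm.~3.1]{CH} passes to a blow-up which is projective
over the base and then contracts extremal rays. The example shows where
this goes wrong. If we blow up a curve $C_3$, the exceptional divisor is a
quadric. Its two rulings are not homologous, but every line bundle has the
same degree on both. The contraction theorem for projective morphisms works
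with numerical classes, so it can only contract the two rulings together.
The first criterion in \cite[Thm.~1.1]{CH}, which concerns holomorphic
two-forms on manifolds, has an independent proof and is not affected.

\end{document}
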